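\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Pol}{\mathfrak{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathbb{W}}

\title{\large\bf SPACE-TIME DISTRIBUTIONS OF DIFFUSIONS WITH ONE-SIDED COLLISIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the joint law, at any finite collection of particle labels and times, of one-dimensional diffusions with one-sided collisions started from an arbitrary configuration. The answer is a contour integral of a Fredholm determinant with an explicit kernel. Along space-like paths it reduces to a single determinant. The formula holds whenever the diffusions do not explode and consecutive generators are Darboux transforms of each other. This extends a theorem of Assiotis, which treats one fixed time and polynomial coefficients. As an application we obtain the hard edge limit of squared Bessel processes with one-sided collisions, for a general class of initial conditions, together with all its space-time distributions.
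\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ diffusions in an interval, each reflected off the one before it. For Brownian motions this is Brownian TASEP, or Brownian last passage percolation. Its law at a fixed time, from an arbitrary initial condition, was written as a Fredholm determinant by Nica, Quastel and Remenik \cite{NQR}, following the solution of TASEP in \cite{MQR}. Assiotis \cite{A} proved such a formula for a class of space-inhomogeneous systems. These are built from Pearson diffusions, which have quadratic diffusion coefficient and affine drift, and they are closely tied to the classical ensembles of random matrices.

We strengthen the theorem of \cite{A} in two directions. First, we remove the restriction to one time and determine all finite dimensional distributions of the field $(n,t)\mapsto \x_n(t)$. This includes time-like directions, in which label and time increase together. Second, we replace polynomial coefficients by a differential relation between consecutive drifts, which leaves the drift of one particle essentially arbitrary. We then use the formula to take the hard edge limit of the squared Bessel system, a problem raised in \cite[Section 1.4]{A}.

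\subsection{Models and main results}

Let $N\ge1$ and $I=(l,r)\subseteq\mathbb R$. Let $a>0$ and $b_1,\dots,b_N$ be smooth functions on $I$, and put $L_k=a\partial^2+b_k\partial$.

\begin{defn}[Standing assumption]\label{Standing}
No $L_k$-diffusion reaches $l$ or $r$ in finite time, and there are constants $c_1,\dots,c_{N-1}$ such that
\begin{equation}\label{Chain}
\frac{(b_k-a')^2-b_{k+1}^2}{4a}+\frac{b_k'+b_{k+1}'-a''}{2}=c_k .
\end{equation}
\end{defn}

This is in force throughout. The setting of \cite{A} is the case of quadratic $a$, affine $b_N$ and $b_k=b_{k+1}+a'$, which we call the Pearson case.

Choose $w_k>0$ with $2aw_k'/w_k=b_k-b_{k+1}-a'$, taking $w_k=1$ in the Pearson case. Define
\[
D_k=w_k^{-1}\partial,\qquad f^{[k]}=D_kD_{k+1}\cdots D_{N-1}f,\qquad \gamma_k=c_k+\dots+c_{N-1},
\]
with $f^{[N]}=f$ and $\gamma_N=0$. Equation (\ref{Chain}) says that $(aw_k'+b_{k+1}w_k)'=c_kw_k$. Substituting $f'=w_kg$ in $(af''+b_{k+1}f')'$ therefore gives the Darboux relations
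\begin{equation}\label{Darboux}
D_kL_{k+1}=(L_k+c_k)D_k,\qquad (L_Nf)^{[k]}=(L_k+\gamma_k)f^{[k]} .
\end{equation}
Let $P_t^{(k)}$ be the semigroup of the $L_k$-diffusion, and put $Q_t^{(k)}=e^{\gamma_kt}P_t^{(k)}$ and $Q_t=Q_t^{(N)}$. The same symbols denote their Lebesgue densities.

\paragraph{Diffusions with one-sided collisions}
Let $\W_N^\uparrow$ and $\W_N^\downarrow$ be the sets of non-decreasing and of non-increasing vectors in $I^N$. The processes $\x^\uparrow$ in $\W_N^\uparrow$ and $\x^\downarrow$ in $\W_N^\downarrow$ solve
\begin{equation}\label{SDE}
d\x_k(t)=\sqrt{2a(\x_k(t))}\,dW_k(t)+b_k(\x_k(t))\,dt\pm d\mathfrak l_k(t),
\end{equation}
with sign $+$ for $\x^\uparrow$ and $-$ for $\x^\downarrow$. Here the $W_k$ are independent Brownian motions and $\mathfrak l_1=0$. For $k\geq2$, $\mathfrak l_k$ is continuous, non-decreasing, and grows only when $\x_k=\x_{k-1}$.

The initial condition enters our formulae through the following functions.

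\begin{defn}
Let $\Pol$ be the $N$-dimensional space of smooth $p$ with $p^{[1]}$ constant. We call its elements generalised polynomials. For $x\in I^N$, let $\q_1,\dots,\q_N$ be the basis of $\Pol$ with $\q_k^{[i]}(x_i)=\one_{(i=k)}$. Explicitly,
\[
\q_k^{[k]}=1,\qquad \q_k^{[i+1]}(y)=\int_{x_{i+1}}^y w_i(u)\,\q_k^{[i]}(u)\,du\quad (k\le i<N).
\]
When $x=(z,\dots,z)$ we write $\e_{k,z}$ for $\q_k$.
\end{defn}

In the Pearson case these are the classical Abel--Goncharov polynomials \cite{Davis}. By (\ref{Darboux}), $L_N$ preserves $\Pol$ and each subspace
\[
\Pol_n=\{p\in\Pol:p^{[n]}=0\}=\mathrm{span}(\q_{n+1},\dots,\q_N).
\]
The backward flow on $\Pol$ is the matrix exponential $Q_{-t}=e^{-tL_N}$.

Put $I_z^-=(l,z]$ and $I_z^+=(z,r)$. For $1\le n,m\le N$ define
\begin{equation}\label{Phi}
\phi_t^\pm(n,u;m,y)=
\begin{cases}
\big[D_n\cdots D_{m-1}Q_t^{(m)}(\cdot,y)\big](u), & n\le m,\ t>0,\\[3pt]
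\pm\, w_m(y)\,Q_t^{(n)}\big[\e_{m+1,y}^{[n]}\one_{I_y^\pm}\big](u), & n>m,\ t\ge0 .
\end{cases}
\end{equation}
Any $M$ distinct pairs $(n_j,t_j)\in\{1,\dots,N\}\times(0,\infty)$ can be listed so that
\begin{equation}\label{Order}
t_1\le\dots\le t_M,\qquad n_j>n_{j+1}\ \text{ whenever }\ t_j=t_{j+1},
\end{equation}
and we always do so. For $z_1,\dots,z_M\in I$, let $X^\pm$ be the union of the sets $X_j^\pm=\{j\}\times I^\pm_{z_j}$. Our kernels are
\begin{equation}\label{Kernel}
\K^\pm[(i,y);(j,y')]=-\phi^\pm_{t_j-t_i}(n_i,y;n_j,y')\one_{(i<j)}
+\sum_{k=1}^{n_i}(Q_{-t_i}\q_k)^{[n_i]}(y)\,\phi^\pm_{t_j}(k,x_k;n_j,y').
\end{equation}

For a kernel $K$ on a disjoint union $X=X_1\sqcup\dots\sqcup X_M$ and for $\eta\in\mathbb C^M$, we set $\eta(u)=\eta_j$ on $X_j$ and
\begin{equation}\label{Fred}
\det(\mathbf I+\eta K)_X=\sum_{d\ge0}\frac1{d!}\int_{X^d}\det\big(\eta(u_\alpha)K(u_\alpha,u_\beta)\big)_{\alpha,\beta=1}^d\,du .
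\end{equation}
The variables in $X_M$ are integrated first, then those in $X_{M-1}$, and so on. For $\K^\pm$ on $X^\pm$ we show that each of these successive integrals converges absolutely and that the series terminates. Finally, on the positively oriented circle $|\theta|=2$, let
\[
\omega_n(d\theta)=\frac{d\theta}{2\pi\mathrm i\,\theta^n(\theta-1)},\qquad\text{so that}\qquad \oint\theta^d\,\omega_n(d\theta)=\one_{(d\ge n)} .
\]

\begin{thm}\label{Main}
Let $(n_j,t_j)_{j=1}^M$ be any distinct pairs, listed as in (\ref{Order}), and let $z\in I^M$. For every initial condition $x\in\W_N^\uparrow$,
\begin{equation}\label{MainUp}
\mathbb P\big(\x^\uparrow_{n_j}(t_j)\le z_j,\ j=1,\dots,M\big)
=\oint\!\cdots\!\oint\det\big(\mathbf I+(\theta-1)\K^-\big)_{X^-}\prod_{j=1}^M\omega_{n_j}(d\theta_j).
\end{equation}
For every initial condition $x\in\W_N^\downarrow$,
\begin{equation}\label{MainDown}
\mathbb P\big(\x^\downarrow_{n_j}(t_j)\ge z_j,\ j=1,\dots,M\big)
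=\oint\!\cdots\!\oint\det\big(\mathbf I+(\theta-1)\K^+\big)_{X^+}\prod_{j=1}^M\omega_{n_j}(d\theta_j).
\end{equation}
\end{thm}

Along space-like paths the contour integrals can be evaluated.

\begin{thm}\label{SpaceLike}
Suppose in addition that $n_1\ge\dots\ge n_M$. Then $\K^+=\K^-=:\K$, and
\begin{align*}
\mathbb P\big(\x^\uparrow_{n_j}(t_j)\le z_j,\ j=1,\dots,M\big)&=\det(\mathbf I-\K)_{X^+},\\
\mathbb P\big(\x^\downarrow_{n_j}(t_j)\ge z_j,\ j=1,\dots,M\big)&=\det(\mathbf I-\K)_{X^-}.
\end{align*}
The multiple integrals in (\ref{Fred}) then converge absolutely.
\end{thm}

\begin{rmk}
In the Pearson case (\ref{Phi}) and (\ref{Forward}) below give $\phi_t^-(n,u;m,y)=(-\partial_y)^{m-n}Q_t^{(n)}(u,y)$, where $\partial_y^{-1}=\int_l^y$. Also, $(-1)^{n-k}\q_k^{[n]}$ is the polynomial denoted $\q^{(n)}_{n-k}$ in \cite{A}. So if all times equal $t$, then $(-1)^{n_i-n_j}\K[(i,y);(j,y')]$ agrees almost everywhere with the kernel $\K_t[(n_j,y');(n_i,y)]$ of that paper. Theorems 1.3 and 1.5 of \cite{A} are thus the equal-time Pearson case of Theorem \ref{SpaceLike}.
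\end{rmk}

\paragraph{The hard edge}
Let $I=(0,\infty)$, $\delta\ge2$, $a(y)=2y$ and $b_k=\delta+2(N-k)$. Then $L_N=\B=2y\partial^2+\delta\partial$ for every $N$. We count the particles of $\x^\downarrow$ from the origin and rescale:
\[
\y_m^{(N)}(t)=N\x^\downarrow_{N-m}(t/N),\qquad \xi_m^{(N)}=\y^{(N)}_m(0),\qquad 0\le m<N.
\]
We assume that
\begin{equation}\label{Growth}
\lim_{N\to\infty}\xi^{(N)}_m=\xi_m\in(0,\infty)\ \text{ for each } m,\qquad \lim_{m\to\infty}\ \inf_{N>m}\ \xi_m^{(N)}/m=\infty .
\end{equation}
Let $G_d$ be the polynomial of degree $d$ with $\partial^iG_d(\xi_i)=\one_{(i=d)}$ for all $i$.

Take distinct pairs $(m_j,t_j)$ with $0<t_1\le\dots\le t_M$ and $m_j<m_{j+1}$ whenever $t_j=t_{j+1}$. Take also $z_j>0$. Let $Y_j=(0,z_j]\sqcup\{*_0,\dots,*_{m_j-1}\}$, with Lebesgue and counting measure, and let $Y=\bigsqcup_jY_j$. To each $u\in Y_j$ we attach a functional $\ell_u$ and a function $J_u$:
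\begin{align*}
\ell_uf&=\partial^{m_j}f(u), & J_u(y)&=-\frac{(y-u)^{m_j-1}}{(m_j-1)!}\one_{(y\le u)}, && u\in(0,z_j],\\
\ell_uf&=\partial^df(z_j), & J_u(y)&=\frac{(y-z_j)^d}{d!}, && u=*_d .
\end{align*}
If $m_j=0$, then $J_u$ is the delta function at $u$. For $u\in Y_i$ and $v\in Y_j$ put
\begin{equation}\label{HardKernel}
\mathfrak H(u,v)=-\ell_u\big(e^{(t_j-t_i)\B}J_v\big)\one_{(i<j)}+\sum_{d=0}^\infty\ell_u\big(e^{-t_i\B}G_d\big)\,\big(\partial^de^{t_j\B}J_v\big)(\xi_d).
\end{equation}

\begin{thm}\label{HardEdge}
Under (\ref{Growth}), the series (\ref{HardKernel}) converges uniformly and $\mathfrak H$ is bounded. The fields $\y^{(N)}$ converge in finite dimensional distributions to a $(0,\infty)$-valued field $(\y_m(t))_{m\ge0,t>0}$, and
\[
\mathbb P\big(\y_{m_j}(t_j)\ge z_j,\ j=1,\dots,M\big)=\oint\!\cdots\!\oint\det\big(\mathbf I+(\zeta-1)\mathfrak H\big)_Y\prod_{j=1}^M\frac{d\zeta_j}{2\pi\mathrm i\,\zeta_j^{m_j+1}(1-\zeta_j)},
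\]
where the contours are the positively oriented circles $|\zeta_j|=1/2$.
\end{thm}

\subsection{Relation to previous results}

The closest work is \cite{A}. From it we take the idea of producing biorthogonal functions by running the diffusion backward on polynomials. Fixed-time formulae for arbitrary initial conditions are also known for discrete models with particle-dependent speeds \cite{BLSZ,MR}. For discrete models in inhomogeneous space, \cite{A2} proves determinantal structure for arbitrary initial conditions and computes the kernel for the fully-packed one. Determinantal formulae along space-like paths go back to Borodin and Ferrari \cite{BF}.

Time-like distributions were computed by Johansson for Brownian and geometric last passage percolation \cite{J1,J2}, and by Johansson and Rahman for polynuclear growth \cite{JR1,JR2}. Liu \cite{Liu} treated TASEP with general initial conditions, and Liao and Liu \cite{LL} expressed his kernel through a hitting time and passed to the KPZ fixed point. In all these models the motion of a free particle does not depend on its position. Our use of one contour integral to count the particles on one side of a threshold comes from \cite{J2,JR1}. To our knowledge, Theorem \ref{Main} is the first formula at general space-time points for space-inhomogeneous diffusions with one-sided collisions, already in the Pearson case.

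For $a=1/2$, equation (\ref{Chain}) is the dressing chain of \cite{VS}. Probabilistically it expresses Siegmund duality followed by a Doob transform. This mechanism is used in \cite{AOW} to build interlacing diffusions, and the transition densities of (\ref{SDE}) in the Pearson case are found there. Darboux transformations are also connected with interlacing in \cite[Appendix G]{QR}. The squared Bessel system appears in \cite{AOW,Sun}, and hard edge limits of the related non-colliding processes are studied in \cite{KT,Wu}. We do not consider soft edge limits, or the non-colliding systems of \cite{A}.

\subsection{On the proofs}

We work with observables and do not use transition densities of the particle system or measures on interlacing arrays. For a vector $f=(f_1,\dots,f_N)$ of functions, put
\[
\Delta[f](y)=\det\big(f_k^{[i]}(y_i)\big)_{i,k=1}^N .
\]
The dynamics act on $\Delta[f]$ by applying $Q_t$ to each $f_k$. The main observation, Lemma \ref{Cut}, is that multiplication by $\one_{(y_n\le z)}$ also acts on each $f_k$ separately, after one contour integration. The operator involved cuts off the remainder of a generalised Taylor expansion at $z$. Since $\Delta[\q]\equiv1$, alternating these two operations gives an $N\times N$ determinant, which we rewrite as a Fredholm determinant. The integrability needed along the way follows from non-explosion, because generalised polynomials supply their own Lyapunov functions.

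\paragraph{Organisation of the paper}
Section \ref{SecEx} gives examples, and Section \ref{SecFlow} studies the one-particle flow. Section \ref{SecMain} proves Theorems \ref{Main} and \ref{SpaceLike}. It ends with a random walk representation of the kernel for all Pearson diffusions. Section \ref{SecHard} proves Theorem \ref{HardEdge}.

\section{Some examples of diffusions}\label{SecEx}

\paragraph{Pearson diffusions}
If $b_k=b_{k+1}+a'$, the left side of (\ref{Chain}) equals $b_{k+1}'$. This is constant when $a$ is quadratic and $b_N$ is affine. Natural and entrance boundaries are inaccessible, so every system with one-sided collisions in \cite{A} is covered.

\medskip
In the remaining examples $I=\mathbb R$ and $a=1/2$, so (\ref{Chain}) reads
\begin{equation}\label{Dressing}
b_k'+b_k^2=b_{k+1}^2-b_{k+1}'+2c_k .
\end{equation}

\paragraph{Brownian motions with drifts}
Arbitrary constants $b_k=\mu_k$ solve (\ref{Dressing}), with $w_k(y)=e^{(\mu_k-\mu_{k+1})y}$.

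\paragraph{Alternating drifts}
Let $b$ be any smooth function of at most linear growth. Then $b_k=(-1)^kb$ satisfies the standing assumption, with $c_k=0$.

\paragraph{One prescribed drift}
Suppose $b_{k+1}$ and $b_{k+1}'$ are bounded. For large $c_k$, the right side of (\ref{Dressing}) lies in $[\alpha^2,\beta^2]$ for some $0<\alpha\le\beta$. Any solution with $|b_k(0)|\le\alpha$ stays in $[-\alpha,\beta]$ on the positive half-line and in $[-\beta,\alpha]$ on the negative one. Hence $b_k$ and $b_k'$ are bounded. By induction, every bounded smooth $b_N$ with bounded derivative extends to a family of solvable systems with $2(N-1)$ further parameters.

\section{The diffusion flow on generalised polynomials}\label{SecFlow}

We use two standard facts about parabolic equations with smooth coefficients, see \cite{Stroock}. First, $P_t^{(k)}(u,y)$ is smooth on $(0,\infty)\times I^2$ and solves the backward and forward equations. Second, solutions of either equation satisfy interior estimates: on a compact set, each derivative is bounded by a constant times the $L^1$ norm of the solution on a compact neighbourhood.

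Fix $o\in I$ and define
\[
V_1=1,\qquad V_{k+1}(y)=1+\Big|\int_o^yw_k(u)V_k(u)\,du\Big|,\qquad V_k^-(y)=V_k(y\wedge o).
\]
The function $V_k^-$ is non-increasing. We write $g=O(V)$ if $|g|\le CV$ on $I$. If $D_kg=O(V_k)$, then $g=O(V_{k+1})$. In particular $p^{[k]}=O(V_k)$ for every $p\in\Pol$.

\begin{lem}\label{Bounds}
(i) Let $V$ be $V_k$ or $V_k^-$. Then $P_t^{(k)}V\le Ce^{Ct}V$. If $g=O(V)$ is continuous, then $P_t^{(k)}g(u)\to g(y)$ as $(t,u)\to(0,y)$.

(ii) For compact $E\subset(0,\infty)\times I$ and any multi-index $\alpha$,
\[
\int_I\sup_{(t,u)\in E}\big|\partial^\alpha_{t,u}P_t^{(k)}(u,y)\big|\,V_k(y)\,dy<\infty,\qquad
\sup_{u\in I}\ \sup_{(t,y)\in E}\big|\partial^\alpha_{t,y}P_t^{(k)}(u,y)\big|<\infty .
\]
\end{lem}

\begin{proof}
On each side of $o$, $V_k$ coincides with $p^{[k]}$ for some $p\in\Pol$. By (\ref{Darboux}), $L_kp^{[k]}=(L_Np-\gamma_kp)^{[k]}=O(V_k)$. So a smooth $\tilde V>0$ that equals $V$ outside a compact set satisfies $L_k\tilde V\le C\tilde V$. It\^o's formula and Fatou's lemma give $P_t^{(k)}\tilde V\le e^{Ct}\tilde V$, which proves the first claim.

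As $(t,u)\to(0,y)$, the measures $P_t^{(k)}(u,\cdot)$ converge weakly to $\delta_y$, and $\limsup P_t^{(k)}\tilde V(u)\le\tilde V(y)$. Fatou's lemma, applied to $C'\tilde V\pm g\ge0$, gives the second claim.

For (ii), apply the interior estimate to $(t,u)\mapsto P_t^{(k)}(u,y)$, integrate against $V_k(y)$ and use (i). The last bound is the interior estimate for $(t,y)\mapsto P_t^{(k)}(u,y)$, which has mass one in $y$.
\end{proof}

Identity (\ref{Siegmund}) below is a form of Siegmund duality, see \cite{AOW}. We include a proof under our hypotheses.

\begin{lem}\label{Intertwine}
Let $k<N$ and $t>0$. Then
\begin{equation}\label{Siegmund}
\partial_u\int_y^rQ_t^{(k+1)}(u,v)\,dv=\frac{w_k(u)}{w_k(y)}Q_t^{(k)}(u,y).
\end{equation}
If $g$ is locally absolutely continuous and $D_kg=O(V_k)$, then $D_kQ_t^{(k+1)}g=Q_t^{(k)}D_kg$.
\end{lem}

\begin{proof}
First let $g$ be smooth, with $g'$ supported in the interior of $[\alpha,\beta]\subset I$. Solve $\partial_th=(L_{k+1}+\gamma_{k+1})h$ on $[\alpha,\beta]$ with Neumann conditions and initial value $g$. All compatibility conditions hold, so $h$ is smooth up to the boundary. By (\ref{Darboux}), $D_kh$ solves the Dirichlet problem for $L_k+\gamma_k$ with initial value $D_kg$. Thus $h$ and $D_kh$ are expectations for a reflected and a killed diffusion respectively. Let $[\alpha,\beta]\uparrow I$. Non-explosion and bounded convergence give
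\begin{equation}\label{Integrated}
Q_t^{(k+1)}g(u)-Q_t^{(k+1)}g(u')=\int_{u'}^uw_k(v)\,Q_t^{(k)}D_kg(v)\,dv .
\end{equation}
Letting $g'$ tend to $\delta_y$ proves (\ref{Siegmund}).

For general $g$, write
\[
g(v)=g(o)+\int_Ig'(y)\big(\one_{(v>y)}-\one_{(o>y)}\big)\,dy .
\]
The integral of the absolute value is $O(V_{k+1}(v))$. So Lemma \ref{Bounds}(i), Fubini's theorem and (\ref{Siegmund}) give (\ref{Integrated}) again.
\end{proof}

The lemma has two consequences for the functions (\ref{Phi}), when $t>0$:
\begin{align}
D_n\phi_t^\pm(n+1,\cdot\,;m,y)&=\phi_t^\pm(n,\cdot\,;m,y),\label{Backward}\\
\phi_t^\pm(n,u;m+1,y)&=-\partial_y\big(\phi_t^\pm(n,u;m,y)/w_m(y)\big)\qquad(n\le m).\label{Forward}
\end{align}
Indeed, (\ref{Backward}) is the definition for $n<m$, is (\ref{Siegmund}) for $n=m$, and is the last part of the lemma for $n>m$. To get (\ref{Forward}), differentiate (\ref{Siegmund}) in $y$ and apply $D_n\cdots D_{m-1}$ in $u$.

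\begin{prop}\label{Flow}
For $p\in\Pol$ and $t>0$, $Q_tp$ equals the matrix exponential $e^{tL_N}p$. Hence $(Q_t)_{t\in\mathbb R}$ is a group on $\Pol$.
\end{prop}

\begin{proof}
By Lemma \ref{Intertwine}, $(Q_tp)^{[1]}=Q_t^{(1)}p^{[1]}$ is constant, so $Q_tp\in\Pol$. By Lemma \ref{Bounds}, $t\mapsto Q_tp$ solves $\dot h=L_Nh$ in this finite dimensional space and tends to $p$ as $t\downarrow0$.
\end{proof}

We need two classes of functions. Let $\mathcal S^-$ consist of the smooth $f$ with $f^{[k]}=O(V_k^-)$ for all $k$. Let $\mathcal S$ consist of the locally bounded Borel $f$ which, outside some compact subset of $I$, are smooth with $f^{[1]}$ bounded. Note that $\Pol\subset\mathcal S$.

\begin{lem}\label{Classes}
For $t>0$, $Q_t$ maps $\mathcal S^-$ into $\mathcal S^-$ and $\mathcal S$ into $\mathcal S\cap C^\infty$.
\end{lem}

\begin{proof}
If $f$ is smooth with $f^{[1]}$ bounded, then $(Q_tf)^{[k]}=Q_t^{(k)}f^{[k]}$ for all $k$. Together with Lemma \ref{Bounds}, this proves both claims for such $f$. A general element of $\mathcal S$ is the sum of such a function and a bounded $f$ with compact support. For the latter,
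\[
(Q_tf)^{[1]}(u)=\int\phi_t^\pm(1,u;N,y)f(y)\,dy,
\]
which is bounded by (\ref{Forward}) and Lemma \ref{Bounds}(ii).
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{SpaceLike}}\label{SecMain}

Operators act on vectors of functions componentwise. We write $\q=(\q_1,\dots,\q_N)$ and $\lambda=\gamma_1+\dots+\gamma_N$.

\subsection{The dynamics on determinants}\label{SecDyn}

The change of variable $y\mapsto\int^y(2a)^{-1/2}$ turns (\ref{SDE}) into equations with additive noise and locally Lipschitz drifts. The Skorokhod map solves these pathwise and uniquely, one particle at a time, so the solution is Markov.

There is no explosion, by induction on $k$. The particle $\x_k^\uparrow$ stays above $\x^\uparrow_{k-1}$, so it cannot reach $l$. Just before reaching $r$ it would be away from $\x^\uparrow_{k-1}$. It would then be a free $L_k$-diffusion from some rational time onwards, and these do not explode.

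We also have a comparison principle: for fixed noise and starting point, introducing or raising a lower barrier raises the solution. Indeed, during an excursion of the supposedly lower solution above the other, it is not pushed, and Gronwall's inequality rules out such an excursion. In particular
\begin{equation}\label{Compare}
\x_k^\uparrow(t)\ge Z_k(t),
\end{equation}
where the $Z_k$ are the independent free $L_k$-diffusions driven by $W_k$ and started at $x_k$. The mirror statements hold for $\x^\downarrow$.

The next proof adapts the argument used for transition densities in \cite{Warren,AOW}.

\begin{prop}\label{Dynamics}
Let $f\in(\mathcal S^-)^N$ and $x\in\W_N^\uparrow$. Then $\prod_iV_i^-(\x_i^\uparrow(t))$ is integrable, and
\[
e^{\lambda t}\,\mathbb E_x\big[\Delta[f](\x^\uparrow(t))\big]=\Delta[Q_tf](x).
\]
\end{prop}

\begin{proof}
Integrability follows from (\ref{Compare}), independence and Lemma \ref{Bounds}(i). By Lemma \ref{Intertwine},
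\[
U(s,y):=e^{-\lambda s}\Delta[Q_sf](y)=\det\big(P_s^{(i)}f_k^{[i]}(y_i)\big)_{i,k=1}^N .
\]
Thus $\partial_sU=\sum_iL_iU$, with $L_i$ acting on $y_i$. Differentiating row $i$ of $\Delta[Q_sf]$ gives $w_{i-1}(y_i)(Q_sf)^{[i-1]}(y_i)$. This is proportional to row $i-1$ when $y_i=y_{i-1}$, so $\partial_{y_i}U=0$ there.

By It\^o's formula, $U(t-s,\x^\uparrow(s))$ is a local martingale on $[0,t)$. It is continuous at $s=t$ by Lemma \ref{Bounds}(i). One-dimensional diffusions preserve monotonicity, so $P_{t-s}^{(i)}V_i^-$ is non-increasing. Hence (\ref{Compare}) gives
\[
|U(t-s,\x^\uparrow(s))|\le C\prod_{i=1}^NP_{t-s}^{(i)}V_i^-(Z_i(s)).
\]
The right side is a uniformly integrable martingale on $[0,t]$. So the local martingale is a martingale, and we compare its means at $0$ and $t$.
\end{proof}

\subsection{Inserting indicator functions}

For $f\in C^{N-n-1}(I)$, define the generalised Taylor polynomial and the two halves of its remainder:
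\[
\T_{n,z}f=\sum_{k=n+1}^Nf^{[k]}(z)\,\e_{k,z},\qquad \Pi^\pm_{n,z}f=\one_{I_z^\pm}\,(f-\T_{n,z}f).
\]
When $n=N$ we have $\T_{N,z}=0$ and no regularity is required. The operator $\T_{n,z}$ is a projection onto $\Pol_n$. The derivatives of $f-\T_{n,z}f$ of order at most $N-n-1$ vanish at $z$. Consequently $\Pi^\pm_{n,z}$ preserves $\mathcal S\cap C^{N-n-1}$ and annihilates $\Pol_n$, and
\begin{equation}\label{Partition}
\Pi^-_{n,z}+\T_{n,z}+\Pi^+_{n,z}=1 .
\end{equation}

Let $\rho$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\epsilon>0$ put $\rho_\epsilon(y)=\rho((y-z)/\epsilon)$ and $\Pi_{n,z}^\epsilon f=\rho_\epsilon\,(f-\T_{n,z}f)$. This smoothed version of $\Pi^-_{n,z}$ preserves $\mathcal S^-$.

\begin{lem}\label{Cut}
Let $f\in(\mathcal S^-)^N$ and
\[
F_\epsilon(y)=\oint\Delta\big[f+(\theta-1)\Pi^\epsilon_{n,z}f\big](y)\,\omega_n(d\theta),\qquad y\in\W_N^\uparrow .
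\]
Then $F_\epsilon(y)\to\one_{(y_n\le z)}\Delta[f](y)$ as $\epsilon\downarrow0$. Moreover $|F_\epsilon(y)|\le C\prod_iV_i^-(y_i)$, uniformly in small $\epsilon$.
\end{lem}

\begin{proof}
The determinant is a polynomial in $\theta$. If $y_i\ge z+\epsilon$, its row $i$ is $f^{[i]}(y_i)$. If $y_i\le z$ and $i\le n$, its row $i$ is $\theta f^{[i]}(y_i)$, because $(\T_{n,z}f)^{[i]}=0$.

If $y_n\le z$, the polynomial is divisible by $\theta^n$. Then $F_\epsilon(y)$ is its value at $\theta=1$, namely $\Delta[f](y)$. If $y_n\ge z+\epsilon$, its degree is less than $n$, so $F_\epsilon(y)=0$. It remains to prove the bound when $z<y_n<z+\epsilon$.

Let $\alpha+1,\dots,\beta$ be the indices $i$ with $y_i\in(z,z+\epsilon)$, so that $\alpha<n\le\beta$. Every other row $i$ is $O(V_i^-(y_i))$. Put $v_k=f^{[k]}(z)$, a row vector. Then $f=\sum_{k=1}^Nv_k\e_{k,z}+R$, where $R$ vanishes to order $N$ at $z$ and $\e_{k,z}$ vanishes to order $N-k$. We have
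\[
f+(\theta-1)\Pi^\epsilon_{n,z}f=\sum_{k>n}v_k\e_{k,z}+\big(1+(\theta-1)\rho_\epsilon\big)\Big(\sum_{k\le n}v_k\e_{k,z}+R\Big).
\]
Row $i$ is obtained by applying a differential operator of order $N-i$. For $\alpha<i\le\beta$ this operator kills the terms with $k>\beta$, since then $k>n$ and $k>i$. By the Leibniz rule, row $i$ therefore has the form
\[
\sum_{k=1}^\beta O(\epsilon^{i-k})\,v_k+O(\epsilon^i),
\]
with scalar coefficients in the sum, uniformly on $|\theta|=2$.

Expand the determinant in these rows, and label the last term by $k=0$. A choice $(k_i)_{\alpha<i\le\beta}$ contributes a factor $O(\epsilon^{\sum(i-k_i)})$. It contributes nothing unless the non-zero $k_i$ are distinct. In that case $\sum k_i\le(\alpha+1)+\dots+\beta$, so the exponent is non-negative.
\end{proof}

Write $\Pi_j^\pm=\Pi^\pm_{n_j,z_j}$ and $t_0=0$. For $\eta\in\mathbb C^M$ put
\[
A_M^\pm(\eta)=Q_{t_1}(1+\eta_1\Pi_1^\pm)\,Q_{t_2-t_1}(1+\eta_2\Pi_2^\pm)\cdots Q_{t_M-t_{M-1}}(1+\eta_M\Pi_M^\pm),
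\]
with $A_0^\pm=1$.

To pass to limits, we say that functions \emph{$d$-converge} if they are uniformly $O(V_N)$ and converge in $C^d_{\mathrm{loc}}(I)$. For $d=-1$ we mean pointwise convergence. We use three properties.
\begin{itemize}
\item[(a)] For $t>0$, $Q_t$ turns $(-1)$-convergence into $d$-convergence for every $d$. This follows from Lemma \ref{Bounds}.
\item[(b)] $\Pi^\pm_{n,z}$ preserves $(N-n-1)$-convergence. This is immediate from its definition.
\item[(c)] For $f\in\mathcal S^-$, the functions $\Pi^\epsilon_{n,z}f$ $(N-n-1)$-converge to $\Pi^-_{n,z}f$. Indeed the difference vanishes outside $(z,z+\epsilon)$, and there its $d$-th derivative is $O(\epsilon^{N-n-d})$.
\end{itemize}
By (\ref{Order}), two consecutive projections in $A_M^\pm$ are either separated by some $Q_t$ with $t>0$, or the left one requires fewer derivatives. Also $t_1>0$. So $A^\pm_M$ is well defined on $\mathcal S\cap C^{N-n_M-1}$, and (a) and (b) can be applied successively from right to left.

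\begin{prop}\label{Finite}
For $x\in\W_N^\uparrow$,
\[
\mathbb P\big(\x^\uparrow_{n_j}(t_j)\le z_j,\ j=1,\dots,M\big)=\oint\!\cdots\!\oint\Delta\big[A_M^-(\theta-1)Q_{-t_M}\q\big](x)\prod_{j=1}^M\omega_{n_j}(d\theta_j).
\]
\end{prop}

\begin{proof}
Let $\mathcal E_M$ be the event on the left. We first show that, for $f\in(\mathcal S^-)^N$ and $T\ge t_M$,
\begin{equation}\label{Induction}
e^{\lambda T}\mathbb E_x\big[\one_{\mathcal E_M}\Delta[f](\x^\uparrow(T))\big]
=\oint\!\cdots\!\oint\Delta\big[A_M^-(\theta-1)Q_{T-t_M}f\big](x)\prod_{j=1}^M\omega_{n_j}(d\theta_j).
\end{equation}
For $M=0$ this is Proposition \ref{Dynamics}. For $M\ge1$, put $g=Q_{T-t_M}f\in(\mathcal S^-)^N$. By the Markov property, Proposition \ref{Dynamics}, Lemma \ref{Cut} and dominated convergence, the left side equals
\[
\lim_{\epsilon\downarrow0}\oint e^{\lambda t_M}\mathbb E_x\Big[\one_{\mathcal E_{M-1}}\Delta\big[g+(\theta_M-1)\Pi^\epsilon_{n_M,z_M}g\big](\x^\uparrow(t_M))\Big]\,\omega_{n_M}(d\theta_M).
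\]
Apply the induction hypothesis with $T=t_M$, and take the limit using (a)--(c). All integrands are polynomials in $\theta$ of bounded degree, so the limit commutes with the contour integrals. This proves (\ref{Induction}).

We now choose $f$ to remove the terminal factor. The matrix defining $\Delta[Q_{-T}\q](y)$ is triangular, and by (\ref{Darboux}) its diagonal entries are $e^{-\gamma_kT}$. Hence $\Delta[Q_{-T}\q]\equiv e^{-\lambda T}$.

Fix $T>t_M$ and $\beta\in I$. Let $f$ be $Q_{-T}\q$ times a smooth function that equals $1$ on a neighbourhood of $(l,\beta]$ and vanishes near $r$. Then $f\in(\mathcal S^-)^N$. Apply (\ref{Induction}) with the additional point $(n_{M+1},t_{M+1},z_{M+1})=(N,T,\beta)$. The integral over $\theta_{M+1}$ extracts the coefficient of $\theta_{M+1}^N$, and we obtain
\[
\mathbb P\big(\mathcal E_M,\ \x_N^\uparrow(T)\le\beta\big)=\oint\!\cdots\!\oint\Delta\big[A_M^-(\theta-1)Q_{T-t_M}\one_{(l,\beta]}Q_{-T}\q\big](x)\prod_{j=1}^M\omega_{n_j}(d\theta_j).
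\]
Let $\beta\uparrow r$, and use (a), (b) and Proposition \ref{Flow}.
\end{proof}

\subsection{From finite to Fredholm determinants}

\begin{lem}\label{Transfer}
Let $g\in\mathcal S\cap C^{N-m}$, and suppose that $t>0$, or that $t=0$ and $n>m$. Then
\[
\big(Q_t\Pi^\pm_{m,z}g\big)^{[n]}(u)=\int_{I_z^\pm}\phi_t^\pm(n,u;m,y)\,g^{[m]}(y)\,dy .
\]
The integral $\int_{I_z^\pm}|\phi_t^\pm(n,u;m,y)|V_m(y)\,dy$ is finite, and it is $O(V_n(u))$ if $n\ge m$.
\end{lem}

\begin{proof}
Let $h=\Pi^\pm_{m,z}g$. Then $h^{[m]}=\one_{I_z^\pm}g^{[m]}=O(V_m)$ away from $z$, and $h^{[k+1]}(u)=\int_z^uw_kh^{[k]}$ for $k\ge m$. Changing the order of these integrations gives, for $n>m$,
\[
h^{[n]}(u)=\one_{I_z^\pm}(u)\int_z^uw_m(y)\,\e_{m+1,y}^{[n]}(u)\,g^{[m]}(y)\,dy .
\]
This is the formula for $t=0$. The same computation with absolute values, and with $V_m$ in place of $g^{[m]}$, gives the bound $O(V_n)$.

For $t>0$ and $n\ge m$, Lemma \ref{Intertwine} gives $(Q_th)^{[n]}=Q_t^{(n)}h^{[n]}$. We conclude by Lemma \ref{Bounds}(i) and Fubini's theorem. For $n<m$, differentiate the case $n=m$ under the integral, using Lemma \ref{Bounds}(ii).
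\end{proof}

The next lemma is the familiar algebra behind extended kernels. We state it in a form that needs only iterated integrals.

\begin{lem}\label{Algebra}
On $X=X_1\sqcup\dots\sqcup X_M$ let $K(u,v)=\sum_{k=1}^N\Phi_k(u)\Psi_k(v)-\varphi(u,v)$, where $\varphi$ vanishes on $X_i\times X_j$ unless $i<j$. Suppose that the integrals in
\[
C_{kk'}=\sum_{d\ge1}\ \sum_{j_1<\dots<j_d}\eta_{j_1}\cdots\eta_{j_d}\int_{X_{j_1}}\!\!\!\cdots\!\int_{X_{j_d}}\Psi_k(u_1)\varphi(u_1,u_2)\cdots\varphi(u_{d-1},u_d)\Phi_{k'}(u_d)\,du_d\cdots du_1
\]
converge absolutely one after another. Then so do those in (\ref{Fred}), that series terminates, and $\det(\mathbf I+\eta K)_X=\det(\mathbf I+C)$.
\end{lem}

\begin{proof}
Expand each determinant in (\ref{Fred}) over permutations, and expand each $K$ into its $N+1$ terms. Since $\varphi$ raises the index, every non-zero cycle contains a factor $\Phi_k\Psi_k$. So every term is a product of chains $\Psi_k\varphi\cdots\varphi\Phi_{k'}$ in disjoint sets of variables. These can be integrated in the prescribed order.

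The cycle decomposition now gives, as formal power series in $\eta$,
\[
\log\det(\mathbf I+\eta K)_X=\sum_{d\ge1}\frac{(-1)^{d+1}}d\,\mathrm{tr}\,(\eta K)^d,
\]
where the traces are cyclic integrals. Consider the words of length $d$ with $\nu$ finite rank factors. They carry the sign $(-1)^{d+1}(-1)^{d-\nu}=(-1)^{\nu+1}$. By cyclicity, their sum is $d/\nu$ times the sum over those that begin with a finite rank factor. The right side therefore equals
\[
\sum_{\nu\ge1}\frac{(-1)^{\nu+1}}{\nu}\,\mathrm{tr}\,C^\nu=\log\det(\mathbf I+C).
\]
Since $\det(\mathbf I+C)$ is a polynomial in $\eta$, the series (\ref{Fred}) terminates.
\end{proof}

\begin{prop}\label{Equal}
For every $x\in I^N$ and $\eta\in\mathbb C^M$,
\[
\Delta\big[A_M^\pm(\eta)Q_{-t_M}\q\big](x)=\det(\mathbf I+\eta\K^\pm)_{X^\pm}.
\]
\end{prop}

\begin{proof}
Multiply out $A^\pm_M(\eta)$. By Proposition \ref{Flow}, the $(k,k')$ entry of the matrix on the left is
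\[
\one_{(k=k')}+\sum_{d\ge1}\ \sum_{j_1<\dots<j_d}\eta_{j_1}\cdots\eta_{j_d}\big(Q_{t_{j_1}}\Pi^\pm_{j_1}Q_{t_{j_2}-t_{j_1}}\cdots\Pi^\pm_{j_d}Q_{-t_{j_d}}\q_{k'}\big)^{[k]}(x_k).
\]
By Lemma \ref{Classes} and (\ref{Order}), each $\Pi_j^\pm$ here acts on an element of $\mathcal S\cap C^{N-n_j}$. Repeated use of Lemma \ref{Transfer} identifies the sum with $C_{kk'}$, for
\begin{gather*}
\Phi_k(i,y)=(Q_{-t_i}\q_k)^{[n_i]}(y),\qquad \Psi_k(j,y')=\phi^\pm_{t_j}(k,x_k;n_j,y'),\\
\varphi[(i,y);(j,y')]=\phi^\pm_{t_j-t_i}(n_i,y;n_j,y')\one_{(i<j)}.
\end{gather*}
For $k>n_i$ we have $Q_{-t_i}\q_k\in\Pol_{n_i}$, so $\Phi_k(i,\cdot)=0$. Thus the kernel in Lemma \ref{Algebra} is $\K^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Propositions \ref{Finite} and \ref{Equal} give (\ref{MainUp}).

The process $-\x^\downarrow$ is a system of type $\uparrow$ on $-I$, with coefficients $a(-y)$ and $-b_k(-y)$. These satisfy Definition \ref{Standing} with the same $c_k$ and with weights $w_k(-y)$. Reflection changes the sign of each $D_k$. Hence the kernel $\K^-$ of this system is, almost everywhere,
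\[
(-1)^{n_i-n_j}\K^+[(i,-y);(j,-y')].
\]
The signs cancel in every determinant, and (\ref{MainDown}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SpaceLike}]
We first compare the kernels. Fix $(j,y')$, and let $p=w_{n_j}(y')\e_{n_j+1,y'}\in\Pol_{n_j}$, with $p=0$ if $n_j=N$. By (\ref{Phi}) and Lemma \ref{Intertwine},
\[
(\phi_t^+-\phi_t^-)(n,u;n_j,y')=(Q_tp)^{[n]}(u).
\]
Since $\sum_k(Q_{t_j}p)^{[k]}(x_k)\q_k=Q_{t_j}p$, it follows that
\[
(\K^+-\K^-)[(i,y);(j,y')]=\one_{(i\ge j)}\,(Q_{t_j-t_i}p)^{[n_i]}(y).
\]
This vanishes, because $i\ge j$ implies $n_i\le n_j$. Absolute convergence of the chains, and hence of the integrals in (\ref{Fred}), follows from the case $n\ge m$ of Lemma \ref{Transfer}.

Next we integrate over $\theta_M,\dots,\theta_1$ in turn in Proposition \ref{Finite}. We claim that the integration over $\theta_j$ replaces $1+(\theta_j-1)\Pi_j^-$ by $1-\Pi_j^+$.

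Let $g$ be the vector on which this factor acts. For $i\geq j$ the operators $\Pi_i^\pm$ annihilate $\Pol_{n_j}\subset\Pol_{n_i}$. So $g_k=Q_{-t_j}\q_k$ for $k>n_j$. These functions form a basis of $\Pol_{n_j}$, and both $1+(\theta_j-1)\Pi_j^-$ and $1-\Pi_j^+$ fix them.

The determinant therefore has degree at most $n_j$ in $\theta_j$, and the integral extracts the coefficient of $\theta_j^{n_j}$. This puts $\Pi_j^-g_k$ in column $k$ for $k\le n_j$. Column operations let us add $\T_{n_j,z_j}g_k\in\Pol_{n_j}$, and (\ref{Partition}) proves the claim.

The probability thus equals $\Delta[A_M^+(-1,\dots,-1)Q_{-t_M}\q](x)$. By Proposition \ref{Equal} this is $\det(\mathbf I-\K)_{X^+}$. The formula for $\x^\downarrow$ follows by reflection.
\end{proof}

\subsection{A random walk representation}

In \cite[Theorem 1.6]{A} the squared Bessel kernel is written in terms of a random walk, and \cite[Remark 4.17]{A} leaves open whether other Pearson diffusions admit such a representation. We give one by expanding around a packed initial condition, which avoids boundary terms at $l$ and $r$.

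Consider the Pearson case, with $x\in\W_N^\downarrow$. Let $(R_k)_{k\ge0}$ be a random walk with $\mathrm{Exp}(1)$ steps to the left, and let $\tau=\min\{k\ge0:R_k\ge x_{k+1}\}$. We use the following identity from \cite[Proposition 5.7]{NQR}, in the form given in \cite[Lemma 4.16]{A}:
\begin{align}
H_n(u,y)&:=\mathbf E_{R_0=u}\Big[e^{u-R_\tau}\frac{(R_\tau-y)^{n-\tau-1}}{(n-\tau-1)!}\one_{(\tau<n)}\Big]\nonumber\\
&=\sum_{k=1}^n(-1)^{n-k}\frac{(u-x_k)^{k-1}}{(k-1)!}\one_{(u\ge x_k)}\,\q_k^{[n]}(y).\label{Hit}
\end{align}

\begin{prop}
Let $\K_\circ^\pm$ be the kernel for the initial condition $(x_1,\dots,x_1)$. Then, with $n=n_i$ and with the exponential acting on polynomials in $y$,
\[
(\K^\pm-\K_\circ^\pm)[(i,y);(j,y')]=(-1)^{n}\int_{x_n}^{x_1}e^{-t_i(L_n+\gamma_n)}H_n(u,y)\ \partial_u\phi^\pm_{t_j}(1,u;n_j,y')\,du .
\]
\end{prop}

\begin{proof}
Let $F=\phi^\pm_{t_j}(n,\cdot\,;n_j,y')$. By (\ref{Darboux}) and (\ref{Backward}), the sum in (\ref{Kernel}) is $e^{-t_i(L_n+\gamma_n)}$ applied to $\sum_{k\le n}\partial^{n-k}F(x_k)\,\q_k^{[n]}$. This interpolation fixes polynomials of degree less than $n$. So the Taylor polynomial of $F$ at $x_1$ of degree $n-1$ contributes the corresponding sum for $\K_\circ^\pm$. The derivative of order $n-k$ of the remainder, evaluated at $x_k$, is
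\[
(-1)^k\int_{x_k}^{x_1}\frac{(u-x_k)^{k-1}}{(k-1)!}\,\partial^nF(u)\,du .
\]
Now apply (\ref{Hit}) and (\ref{Backward}).
\end{proof}

\section{Proof of Theorem \ref{HardEdge}}\label{SecHard}

By scaling, $\y^{(N)}$ is the same particle system, relabelled and started from $\xi^{(N)}$. Here $w_k=1$, $\gamma_k=0$ and $Q_t=e^{t\B}$. Let $\mathfrak H^{(N)}$ be the kernel (\ref{HardKernel}) built from $\xi^{(N)}$, with the sum restricted to $d<N$. We begin with bounds that do not depend on $N$.

\begin{lem}\label{HardBound}
The first term in (\ref{HardKernel}) is bounded. For any non-decreasing positive sequence $\xi$, the term of index $d$ in the sum has absolute value at most $C^{d+1}e^{-\xi_d/(8t_j)}$ on $Y_i\times Y_j$. The constant $C$ does not depend on $\xi$ or $d$.
\end{lem}

\begin{proof}
The squared Bessel density is a Poisson mixture of gamma densities:
\[
e^{t\B}(s,y)=e^{-s/(2t)}\sum_{k\ge0}\frac{(s/2t)^k}{k!}\cdot\frac{y^{k+\delta/2-1}e^{-y/(2t)}}{(2t)^{k+\delta/2}\,\Gamma(k+\delta/2)} .
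\]
Since $\delta\ge2$, the last fraction is at most $C2^{-k}$ for $y\le z_j$. So for $v\in(0,z_j]$ the function $F=e^{t\B}J_v$ is entire, and
\[
|F(s)|\le Ce^{-\mathrm{Re}\,s/(2t)+|s|/(4t)}
\]
uniformly in $v$. Cauchy's estimate on a circle of radius $d+1$ gives
\begin{equation}\label{Cauchy}
|\partial^dF(s)|\le C^{d+1}e^{-s/(4t)},\qquad s\ge0 .
\end{equation}
If $v$ is an atom, $F$ is a polynomial of degree less than $m_j$.

This bounds the first term of (\ref{HardKernel}) when $t_i<t_j$. When $t_i=t_j$ we have $m_i<m_j$. Then $\ell_u$ takes at most $m_j-1$ derivatives of $J_v$, and these are bounded.

For $k<d$ we have $\partial^kG_d(y)=\int_{\xi_k}^y\partial^{k+1}G_d$. Downward induction on $k$ gives $|\partial^kG_d(y)|\le(\xi_d-y)^{d-k}/(d-k)!$ for $0\le y\le\xi_k$. In particular
\[
|\partial^kG_d(0)|\le(8t_j)^{d-k}e^{\xi_d/(8t_j)} .
\]
Summing the exponential series gives
\[
e^{-t\B}\frac{y^k}{k!}=\sum_{\nu=0}^k\binom{k+\delta/2-1}{k-\nu}(-2t)^{k-\nu}\frac{y^\nu}{\nu!}.
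\]
The binomial coefficients are at most $2^{k+\delta}$, so $|\ell_u(e^{-t_i\B}y^k/k!)|\le C^{k+1}$. Hence
\[
|\ell_u(e^{-t_i\B}G_d)|\le C^{d+1}e^{\xi_d/(8t_j)} .
\]
Together with (\ref{Cauchy}), this proves the asserted bound for $v\in(0,z_j]$.

For an atom $v$, the terms with $d\ge m_j$ vanish. The finitely many terms with $d<m_j$ are polynomials in $\xi_0,\dots,\xi_d$ with bounded coefficients, and they are excluded from the stated bound.
\end{proof}

We stress the exclusion at the end of this proof. The estimate of Lemma \ref{HardBound} is asserted, and used below, only for $d\ge\max_jm_j$. Each of the remaining terms is bounded on $Y\times Y$, locally uniformly in $\xi$.

\begin{prop}\label{HardFinite}
For $N>\max_jm_j$, the formula of Theorem \ref{HardEdge} holds with $\y^{(N)}$ and $\mathfrak H^{(N)}$ in place of $\y$ and $\mathfrak H$.
\end{prop}

\begin{proof}
Put $n_j=N-m_j$, $\zeta_j=1/\theta_j$ and $S_j=\Pi_j^-+\T_{n_j,z_j}$. By (\ref{Partition}),
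\[
1+(\theta_j-1)\Pi_j^+=\theta_j\big(1+(\zeta_j-1)S_j\big).
\]
Each scalar $\theta_j$ comes out of the $N\times N$ determinant as $\theta_j^N$. The change of variable turns $\theta_j^N\omega_{n_j}(d\theta_j)$ into $d\zeta_j/(2\pi\mathrm i\,\zeta_j^{m_j+1}(1-\zeta_j))$ on the positively oriented circle $|\zeta_j|=1/2$. By (\ref{MainDown}) and Proposition \ref{Equal}, the probability is the integral against these measures of
\[
\Delta\big[Q_{t_1}(1+(\zeta_1-1)S_1)\cdots Q_{t_M-t_{M-1}}(1+(\zeta_M-1)S_M)Q_{-t_M}\q\big](x).
\]
Here $x_{N-d}=\xi_d^{(N)}$, and $\q_{N-d}$ is the polynomial $G_d$ for the sequence $\xi^{(N)}$.

Under the hypotheses of Lemma \ref{Transfer}, that lemma and the definition of $\T_{n_j,z_j}$ give
\[
\partial^dQ_tS_jg=\int_{Y_j}(\partial^dQ_tJ_v)\,\ell_v(g)\,dv .
\]
Expand as in the proof of Proposition \ref{Equal}. Then apply Lemma \ref{Algebra} on $Y$, with $0\le d<N$ and
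\[
\Phi_d(u)=\ell_u(Q_{-t_i}G_d),\qquad \Psi_d(v)=(\partial^dQ_{t_j}J_v)(\xi^{(N)}_d),\qquad \varphi(u,v)=\ell_u(Q_{t_j-t_i}J_v)\one_{(i<j)},
\]
for $u\in Y_i$ and $v\in Y_j$. The resulting kernel is $\mathfrak H^{(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HardEdge}]
Each term of the series (\ref{HardKernel}) depends continuously on finitely many $\xi_d$. By (\ref{Growth}) and Lemma \ref{HardBound}, the terms have a summable bound that is uniform in $u$, $v$ and $N$. So the series converges uniformly, and $\mathfrak H^{(N)}\to\mathfrak H$ boundedly. Since $Y$ has finite measure, Hadamard's inequality shows that the Fredholm determinants converge, uniformly on the contours. By Proposition \ref{HardFinite}, the probabilities
\[
\mathbb P\big(\y^{(N)}_{m_j}(t_j)\ge z_j,\ j=1,\dots,M\big)
\]
converge to the stated expression, which depends only on $\xi$.

It remains to find a field with these probabilities. Take $\xi_m^{(N)}=\xi_m$, which also satisfies (\ref{Growth}), and drive particle $m$ by the same Brownian motion for all $N$. By the comparison principle of Section \ref{SecDyn}, $\y_m^{(N)}(t)$ decreases in $N$ to a limit $\y_m(t)\ge0$. The events $\{\y^{(N)}_m(t)\ge z\}$ decrease to $\{\y_m(t)\ge z\}$, so $\y$ satisfies the formula. Convergence of all joint survival functions now gives convergence in finite dimensional distributions, for any sequence satisfying (\ref{Growth}).

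Finally, take $M=1$ and $m_1=0$. The formula reads $\mathbb P(\y_0(t)\ge z)=\det(\mathbf I-\mathfrak H)_{(0,z]}$, with a kernel that does not depend on $z$ and is bounded near the origin. This tends to $1$ as $z\downarrow0$. Hence $\y_m(t)\ge\y_0(t)>0$ almost surely.
\end{proof}

\end{document}
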